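\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\M{\overline{M}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\VV{\mathbb{V}}
\def\g{\mathfrak{g}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\GL{\mathrm{GL}}
\def\one{\mathbf{1}}

\begin{document}
\title[Conformal block divisors as sums of boundary]{Conformal block divisors of higher level\\ as sums of boundary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedorchuk proved that type A level one conformal block divisors on $\M_{0,n}$ are effective combinations of boundary divisors, and asked whether all conformal block divisors are. We answer this affirmatively, at every level, for two families: the classical Lie algebras in the stable range, and $\fsl_N$ with weights supported on short arcs of the affine Dynkin diagram. All these divisors are nef in every characteristic. In the stable range the conformal block morphism factors through a torus orbit closure. Consequently the divisor is base-point-free over $\ZZ$, and every Schur class of the bundle is an effective sum of boundary strata.
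\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We show that two families of conformal block divisors of arbitrary level on $\M_{0,n}$ are effective combinations of boundary divisors.

The first family consists of the conformal blocks of $\fsl_N$, $\fso_N$ and $\fsp_N$ in the \emph{stable range}. If the level and the Young diagrams of the weights are fixed, this range contains all but finitely many $N$. Here we determine the whole bundle. It does not depend on $N$, and its fibers over $M_{0,n}$ are translates of a single subspace by a torus. It follows that the determinant is generated by sections vanishing only on the boundary, and that all Chern and Schur classes are effective sums of boundary strata; see Theorem~\ref{T:stable}.

The second family consists of the conformal blocks of $\fsl_N$ with \emph{narrow} weights. This means that the $n$ weights are supported on arcs of the affine Dynkin diagram of total length at most $N/4$. The level and the positions of the arcs are arbitrary, and level one weights have arcs of length zero. We write each such divisor as a positive combination of level one divisors and boundary divisors, and deduce that it is nef in every characteristic; see Theorem~\ref{T:narrow}. In Section~\ref{S:orthogonal} we also relate the divisors $\mathcal{D}_2$ of \cite{Fed13} to orthogonal conformal blocks of level two.

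Conformal block divisors are base-point-free over $\CC$ by a theorem of Fakhruddin \cite{Fak}. In \cite{Fed13}, Fedorchuk wrote those of type A and level one as effective sums of boundary divisors, which proves their positivity in all characteristics, and he asked whether every conformal block divisor has such an expression. The method was developed further in \cite{Fed14}, and the polytope of all such expressions is studied in \cite{CG}.

For $n\leq 8$ the answer is yes, because every F-nef divisor is then an effective sum of boundary \cite{FM}. No argument of that generality exists for large $n$. Pixton found a nef divisor on $\M_{0,12}$ that is not such a sum \cite{Pix}. Alexeev has recently disproved the F-conjecture of \cite{GKM} itself, in characteristic zero \cite{Ale0} and, with as few as $17$ points, in positive characteristic \cite{Alep}. So the positivity of a conformal block divisor in characteristic $p$ cannot be read off from its degrees on F-curves.

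Our proofs rest on two observations, both coming from the first fundamental theorem of invariant theory.
\begin{enumerate}
\item In the stable range, an invariant tensor is a polynomial in the entries of a Gram matrix. Rescaling the $(i,j)$ block of this matrix by $z_i-z_j$ removes the marked points from the equations of conformal blocks.
\item For narrow weights, level-rank duality replaces the Casimir eigenvalues in the divisor class by a convex piecewise linear function, modulo Keel's relations. On a suitable basis of invariants, convexity bounds this function by level one data.
\end{enumerate}
The first is suggested by Wick's formula for free fermions. Level-rank duality is due in this setting to Goodman--Wenzl \cite{GW} and Nakanishi--Tsuchiya \cite{NT}, and Mukhopadhyay \cite{Muk} used it to find relations among conformal block divisors.

We do not settle Fedorchuk's question in full. Our arguments do not cover the exceptional Lie algebras, spin weights, or general weights of a fixed classical Lie algebra.

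\subsection{Notation}

Fix $n\geq 4$. The letters $I,J$ denote complementary non-empty subsets of $[n]=\{1,\dots,n\}$, and $d(I)=\sum_{i\in I}d_i$ for a vector $d$. A \emph{cut function} is a function $I\mapsto b(I)\in\QQ$ with $b(I)=b(J)$. It defines the divisor class
\[
D(b)=\sum_{i=1}^n b(\{i\})\psi_i-\sum_{I,J}b(I)\Delta_{I,J},
\]
where the second sum runs over the boundary divisors. A class is an \emph{effective boundary} if it is a non-negative rational combination of the $\Delta_{I,J}$.

Let $\g$ be a simple complex Lie algebra with dual Coxeter number $h^\vee$ and highest root $\theta$, normalized by $(\theta,\theta)=2$. Put $\kappa(\eta)=(\eta,\eta+2\rho)$. For dominant weights $\lambda=(\lambda_1,\dots,\lambda_n)$ of level at most $\ell$, we write $\VV=\VV(\g,\ell,\lambda)$ for the conformal block bundle (of coinvariants), $r(\lambda)$ for its rank, and $\DD=c_1(\VV)$.

The bundles are defined over $\CC$. The Picard group of $\M_{0,n}$, its restriction maps to the boundary, and the incidences among boundary divisors are the same over every field \cite{Keel}. Thus $\DD$ makes sense in every characteristic.

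\section{Flows and conformal blocks}

Following \cite{Fed13}, a \emph{flow} is a cut function of the form $I\mapsto\sum_{i\in I,j\in J}w_{ij}$ with $w_{ij}=w_{ji}\in\QQ$. Keel's relations $\psi_i+\psi_j=\sum_{i\in I,j\in J}\Delta_{I,J}$ say that $D(b)=0$ when $b$ is a flow. For example, if $y([n])=0$, then $y(I)^2=-y(I)y(J)$ is a flow.

We say that $b'$ \emph{dominates} $b$ if $b(I)\leq b'(I)$ for all $I$, with equality when $|I|=1$. In that case $D(b)-D(b')$ is an effective boundary.

Given a positive integer $N$, let $P\colon\mathbb{R}\to\mathbb{R}$ be the function with $P(Nq)=Nq^2$ for $q\in\ZZ$ that is affine between consecutive multiples of $N$. It is even and convex, and
\begin{equation}\label{E:P}
P(Nq+v)=Nq^2+2qv+|v|\quad\text{for } |v|\leq N .
\end{equation}
For $d\in\QQ^n$ with $d([n])=0$, define the cut function $P_d(I)=P(d(I))$.

If $d$ is integral, then $NP_d(I)=d(I)^2+\langle d(I)\rangle_N\langle d(J)\rangle_N$, where $\langle\cdot\rangle_N$ is the residue in $\{0,\dots,N-1\}$. After clearing denominators, we see that every $D(P_d)$ is a positive multiple of a type A level one divisor. The next lemma is therefore part of \cite[Theorem 3.4]{Fed13}. We include a short proof.

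\begin{lemma}\label{L:one}
$P_d$ is dominated by a flow. Hence $D(P_d)$ is an effective boundary.
\end{lemma}
\begin{proof}
For $0\leq\tau<1$ put $y_i^\tau=\lfloor\tau+d([i])/N\rfloor-\lfloor\tau+d([i-1])/N\rfloor$. Then $y^\tau([n])=0$ and $\int_0^1Ny^\tau d\tau=d$. By convexity,
\[
P_d(I)\leq\int_0^1P\bigl(Ny^\tau(I)\bigr)d\tau=N\int_0^1y^\tau(I)^2d\tau,
\]
and the right side is a flow. Equality holds for $I=\{i\}$, because $y_i^\tau$ takes at most two consecutive values.
\end{proof}

We use the following facts about conformal blocks. Let $A=(\bigotimes_iV_{\lambda_i})_\g$ be the space of coinvariants, so that $A^*$ consists of the invariant functionals on $\bigotimes_iV_{\lambda_i}$.
\begin{enumerate}
\item[(C1)] There is a surjection $A\otimes\mathcal{O}\to\VV$ on $\M_{0,n}$ \cite[Lemma 2.5]{Fak}. At the point of $M_{0,n}$ given by distinct $z_1,\dots,z_n\in\CC$, it identifies the dual fiber with
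\[
\VV_z^*=\{\phi\in A^*:\ \phi\circ T_z^{\ell+1}=0\},\qquad T_z=\sum_iz_ie_\theta^{(i)},
\]
where $e_\theta^{(i)}$ is a highest root vector acting on the $i$th factor \cite{FSV,BGM}.
\item[(C2)] The restriction of $\VV$ to $\Delta_{I,J}$ is $\bigoplus_\eta\VV(\lambda_I,\eta^*)\boxtimes\VV(\lambda_J,\eta)$, where $\eta$ runs over the dominant weights of level at most $\ell$ \cite{Fak}.
\item[(C3)] We have $2(\ell+h^\vee)\DD=D(b)$ for $b(I)=\sum_\eta\kappa(\eta)\,r(\lambda_I,\eta^*)\,r(\lambda_J,\eta)$ \cite{Fak,Muk}.
\end{enumerate}

\section{Classical Lie algebras in the stable range}

\begin{definition}\label{D:stable}
The pair $(\g,\lambda)$ is in the \emph{stable range} in the following cases.
\begin{enumerate}
\item $\g=\fsl_N$, and the $\lambda_i$ are represented by non-increasing vectors in $\ZZ^N$ whose $nN$ entries sum to zero, with at most $N-1$ negative entries in total.
\item $\g=\fso_N$ with $N\geq5$, each $\lambda_i$ is a Young diagram with fewer than $N/2$ rows, and there are at most $N-2$ rows in total.
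\item $\g=\fsp_N$ with $N$ even, and the Young diagrams $\lambda_i$ have at most $N$ rows in total.
\end{enumerate}
In (1), we regard $\lambda_i$ as a pair of Young diagrams $(\alpha_i,\beta_i)$, given by its positive and its negative entries. In all cases $m_i$ denotes the number of boxes of $\lambda_i$.
\end{definition}

The level $\ell$ is arbitrary, subject to each $\lambda_i$ having level at most $\ell$. Below, $w=(w_{ij})$ runs over the loopless multigraphs on $[n]$ in which vertex $i$ has degree $m_i$, and $z^w=\prod_{i<j}(z_i-z_j)^{w_{ij}}$.

\begin{prop}\label{P:torus}
In the stable range there are a grading $A^*=\bigoplus_wA_w^*$ and a subspace $B\subset A^*$ such that, for all distinct $z_1,\dots,z_n\in\CC$,
\[
\VV_z^*=\Bigl\{\sum_wz^{-w}f_w\ :\ \sum_wf_w\in B,\ f_w\in A_w^*\Bigr\}.
\]
For a fixed series, level and collection of Young diagrams, these data do not depend on $N$.
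\end{prop}

\begin{proof}
Let $G$ be $\GL_N$, $\mathrm{SO}_N$ or $\mathrm{Sp}_N$. The elements of $A^*$ are $G$-invariant; for $\GL_N$ this holds because the entries of the weights sum to zero. Let $\langle\ ,\ \rangle$ be the invariant form on $U=\CC^N$ or, in type A, the natural symmetric form on $U\oplus U^*$.

\emph{Step 1: Invariants as polynomials.}
A \emph{frame} at $i$ is a tuple $x_i=(x_{i1},x_{i2},\dots)$ of isotropic, pairwise orthogonal vectors, one for each row of $\lambda_i$. In type A the vectors for $\alpha_i$ lie in $U$ and those for $\beta_i$ lie in $U^*$. To a column of height $k$ of a diagram, attach the wedge product of the first $k$ vectors for that diagram. Let $h_i(x_i)$ be the tensor product of these wedges over all columns.

If the frame is linearly dependent, then $h_i(x_i)=0$. The independent frames form a single $G$-orbit by Witt's theorem, and the standard frame gives a highest weight vector of weight $\lambda_i$. Hence the tensors $h_i(x_i)$ span a copy of $V_{\lambda_i}$, and $\phi\in A^*$ is determined by the function
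\[
f_\phi(x_1,\dots,x_n)=\phi\bigl(h_1(x_1)\otimes\dots\otimes h_n(x_n)\bigr).
\]

Extend $\phi$ to an invariant functional on the ambient tensor space. By the first fundamental theorem \cite{Weyl}, it is a combination of complete contractions and, for $\mathrm{SO}_N$, of terms containing a determinant. The latter contribute nothing to $f_\phi$, since the frames contain fewer than $N$ vectors. A contraction that pairs two factors at the same $i$ also contributes nothing. Any other contraction determines a multigraph $w$. It contributes a polynomial in the matrices
\[
Y_{ij}=\bigl(\langle x_{ia},x_{jb}\rangle\bigr)_{a,b},\qquad i<j,
\]
which is homogeneous of degree $w_{ij}$ in $Y_{ij}$ and independent of $N$. Let $L$ be the vector space of all collections $Y=(Y_{ij})$ of matrices of these sizes. In type A we keep only the entries that pair $U$ with $U^*$.

\emph{Step 2: Root vectors.}
For $\fsp_N$, put $e(v)=\langle u,v\rangle u$ with $u\in U$. In the other cases put $e(v)=\langle u',v\rangle u-\langle u,v\rangle u'$, where $u,u'$ are isotropic and orthogonal, and $u\in U$, $u'\in U^*$ in type A. Then $e^2=0$, and the non-zero operators of this form are the $G$-conjugates of $e_\theta$. Define $\Omega\in L$ by
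\[
\Omega_{ij}=\bigl(\langle ex_{ia},x_{jb}\rangle\bigr)_{a,b}.
\]
It is a quadratic function of the pairings of the $x_{ia}$ with $u$ and $u'$. Let $Z\subset L$ be the set of values of this function when those pairings are given arbitrary values. This set does not depend on $N$.

We claim that $(Y,\Omega)$ takes every value in $L\times Z$ as the frames and $e$ vary. We must realize a prescribed Gram matrix for the frame vectors together with $u$, or with $u$ and $u'$. For $\fso_N$ this is a symmetric matrix of size at most $N$. For $\fsp_N$ it is a skew matrix of size at most $N+1$, so its rank is at most $N$. For $\fsl_N$ it is a rectangular matrix whose columns are indexed by at most $N$ covectors. Every such matrix is realized in dimension $N$, which proves the claim.

In particular the entries of $Y$ are algebraically independent. So $A^*$ is the space of polynomials on $L$ spanned by the contractions, and it is graded by $w$.

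\emph{Step 3: The level condition.}
By (C1), $\phi\in\VV_z^*$ if and only if $\phi\circ\exp(sT_z)$ has degree at most $\ell$ in $s$. Since $\phi$ is invariant, this holds for $e_\theta$ if and only if it holds for all $e$ in Step 2. The operator $\exp(sT_z)$ replaces $x_{ia}$ by $(1+sz_ie)x_{ia}$, and
\[
\bigl\langle(1+sz_ie)x,\ (1+sz_je)y\bigr\rangle=\langle x,y\rangle+s(z_i-z_j)\langle ex,y\rangle .
\]
Let $\tau_z$ be the automorphism of $L$ that multiplies $Y_{ij}$ by $z_i-z_j$. By Step 2, a polynomial $f\in A^*$ lies in $\VV_z^*$ if and only if
\[
\deg_sf(Y+s\tau_z\Omega)\leq\ell\quad\text{for all }(Y,\Omega)\in L\times Z.
\]
Substitute $\tau_zY$ for $Y$. The condition then says that $f\circ\tau_z=\sum_wz^wf_w$ lies in
\[
B=\{g\in A^*:\ \deg_sg(Y+s\Omega)\leq\ell\text{ for all }(Y,\Omega)\in L\times Z\}.
\]
This space depends neither on $z$ nor on $N$.
\end{proof}

\begin{theorem}\label{T:stable}
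Suppose $(\g,\lambda)$ is in the stable range. At every level $\ell$ the following hold.
\begin{enumerate}
\item[(a)] The morphism from $\M_{0,n}$ to the Grassmannian defined by $A\otimes\mathcal{O}\to\VV$ factors through the closure of a torus orbit. For fixed Young diagrams, $\VV$ is independent of $N$.
\item[(b)] The linear system $|\DD|$ contains integral effective sums of boundary divisors having no common point. Hence $\DD$ is base-point-free over $\ZZ$, and so over every field.
\item[(c)] Every Schur class of $\VV$, and in particular every Chern class, is rationally equivalent to a non-negative integral combination of boundary strata.
\end{enumerate}
\end{theorem}

\begin{proof}
The grading defines an action of $(\CC^*)^{\binom n2}$ on $A^*$, and Proposition~\ref{P:torus} says that $M_{0,n}$ maps into the orbit of $B$. The morphism, and with it $\VV$, is determined by its restriction to $M_{0,n}$. This proves (a).

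Choose a homogeneous basis of $A$. Each set $K$ of $r(\lambda)$ basis vectors gives a section $s_K$ of $\det\VV$, and these sections generate $\det\VV$ by (C1). By Proposition~\ref{P:torus}, the Pl\"ucker coordinates of $\VV_z^*$ are $p_Kz^{-w_K}$, where $p_K$ is the Pl\"ucker coordinate of $B$ and $w_K$ is the sum of the multigraphs in $K$. So each $s_K$ is either zero or nowhere vanishing on $M_{0,n}$. The non-zero ones therefore cut out effective sums of boundary divisors $D_K$ with no common point. Over $\ZZ$, the difference $D_K-D_{K'}$ is still the divisor of $z^{w_{K'}-w_K}$, and the boundary divisors have the same incidences. This proves (b).

For (c), recall from \cite{Tev,GM} that $\M_{0,n}$ embeds in a smooth toric variety $X$ with the following properties. The torus of $X$ is a quotient of $(\CC^*)^{\binom n2}$, and $M_{0,n}$ maps to it by $z\mapsto(z_i-z_j)$. The invariant prime divisors restrict bijectively to the boundary divisors. A set of them has a common point exactly when the corresponding boundary divisors do.

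Thus the $D_K$ extend to linearly equivalent invariant divisors on $X$ with no common point. Hence the orbit map extends to a morphism from $X$ to the Grassmannian, whose restriction to $\M_{0,n}$ is the morphism in (a). By Kleiman's transversality theorem, a Schubert class pulls back to the class of an effective cycle on $X$. Taking limits successively under a basis of one-parameter subgroups, we replace this cycle by a rationally equivalent effective invariant cycle, possibly zero. The class of an orbit closure is a product of distinct invariant divisors, so it restricts to the class of a boundary stratum.
\end{proof}

\begin{example}
Take $\fsp_N$ with $n=2\ell+2\leq N$ and all $\lambda_i$ equal to the standard weight. Then $A^*$ has a basis indexed by perfect matchings $w$, and $\VV_z^*$ is the hyperplane $\sum_wz^wf_w=0$. In this case the morphism in (a) is the familiar map to $(\mathbb{P}^1)^n/\!\!/\mathrm{SL}_2$ given by the monomials $z^w$.
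\end{example}

\section{Narrow weights in type A}

In this section $\g=\fsl_N$. We index the fundamental weights $\omega_j$ by $j\in\ZZ/N$, with $\omega_0=0$. For a non-increasing vector $\mu=(\mu^1,\dots,\mu^\ell)\in\ZZ^\ell$, put
\[
\lambda(\mu)=\sum_{a=1}^\ell\omega_{\mu^a},\qquad \sigma(\mu)=\mu^1-\mu^\ell,\qquad |\mu|=\sum_a\mu^a,\qquad F(\mu)=\sum_aP(\mu^a).
\]
Every dominant weight of level at most $\ell$ has the form $\lambda(\mu)$. We call $\sigma(\mu)$ the \emph{width} of $\mu$. Let $W_\mu$ be the irreducible $\GL_\ell$-module of highest weight $\mu$, and write $W_{\mu^*}$ for its dual. The width of a constituent of a tensor product is at most the sum of the widths of the factors.

\begin{definition}
The weights $\lambda_1,\dots,\lambda_n$ are \emph{narrow} at level $\ell$ if $\lambda_i=\lambda(\mu_i)$ for vectors $\mu_i\in\ZZ^\ell$ with
\[
\sigma:=\sum_{i=1}^n\sigma(\mu_i)\leq N/4 .
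\]
\end{definition}

\begin{theorem}\label{T:narrow}
Suppose $\lambda_1,\dots,\lambda_n$ are narrow at level $\ell$. Then:
\begin{enumerate}
\item[(a)] $\DD(\fsl_N,\ell,\lambda)$ is a non-negative rational combination of type A level one divisors and boundary divisors. In particular, it is an effective boundary.
\item[(b)] $\DD(\fsl_N,\ell,\lambda)$ is nef on $\M_{0,n}$ in every characteristic.
\end{enumerate}
\end{theorem}

\begin{example}
At level one all widths vanish, so all weights are narrow. For $\fsl_{100}$ and $n=12$, the level is arbitrary, and each $\lambda_i$ may be any combination $a\omega_j+b\omega_{j+1}+c\omega_{j+2}$ with $a+b+c=\ell$, where $j,a,b,c$ depend on $i$.
\end{example}

Put $W_I=\bigotimes_{i\in I}W_{\mu_i}$ and $H=(W_{[n]})^{\GL_\ell}$. The isotypic decomposition of $W_I$ gives $H=\bigoplus_\nu H_{I,\nu}$. The dimension of $H_{I,\nu}$ is the multiplicity of $W_\nu$ in $W_I$ times that of $W_{\nu^*}$ in $W_J$. Since $P$ is even, the formula
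\[
b_\mu(I)=\sum_\nu F(\nu)\dim H_{I,\nu}
\]
defines a cut function. The theorem follows from two propositions about narrow weights.

\begin{prop}\label{P:class}
If $\VV\neq0$, then $\ell N$ divides $\sum_i|\mu_i|$. After adding a multiple of $N$ to all entries of $\mu_n$, we may thus assume $\sum_i|\mu_i|=0$. Then:
\begin{enumerate}
\item The non-zero summands in \emph{(C2)} have $\eta=\lambda(\nu)$ with $H_{I,\nu}\neq0$.
\item $2\DD=D(b_\mu)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{P:dominate}
If $\sum_i|\mu_i|=0$, then $b_\mu$ is dominated by a non-negative rational combination of functions $P_d$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:narrow}]
Part (a) follows from the two propositions and Lemma~\ref{L:one}.

We prove (b) by induction on $n$. By (a), $\DD$ is non-negative on every irreducible curve that meets $M_{0,n}$. If $H_{I,\nu}\neq0$, then $\sigma(\nu)$ is bounded both by $\sum_{i\in I}\sigma(\mu_i)$ and by $\sum_{j\in J}\sigma(\mu_j)$. So both tuples of weights in each non-zero summand of (C2) are narrow. By induction, the restriction of $\DD$ to $\Delta_{I,J}$ is a sum of pullbacks of nef classes. Hence $\DD$ is also non-negative on curves in the boundary.
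\end{proof}

\begin{proof}[Proof of Proposition \ref{P:class}]
We first recall the numerical form of level-rank duality. The level $\ell$ fusion ring of $\fsl_N$ is a quotient of the representation ring. In it, $V_\lambda$ maps to the basis element $\lambda$ when $\lambda$ has level at most $\ell$, and $\operatorname{Sym}^j\CC^N$ maps to zero for $\ell<j<\ell+N$. Multiplication by $\ell\omega_1$ sends $\lambda(\mu)$ to $\lambda(\mu+\one)$, where $\one=(1,\dots,1)$. The coefficient of $\eta$ in $\prod_{i\in I}\lambda_i$ is $r(\lambda_I,\eta^*)$. For these facts see \cite{Bea,GW}.

Define a ring homomorphism $\Phi$ from the representation ring of $\GL_\ell$ to the fusion ring by $\Lambda^j\CC^\ell\mapsto j\omega_1$ for $1\leq j\leq\ell$. Then
\[
\Phi(W_\mu)=\lambda(\mu)\quad\text{whenever }\sigma(\mu)\leq N.
\]
If the entries of $\mu$ lie in $[0,N]$, this follows by comparing the two $N\times N$ Jacobi--Trudi determinants, whose indices are less than $\ell+N$. The general case follows by twisting with the determinant.

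Thus $\prod_{i\in I}\lambda_i$ is the sum of $\lambda(\nu)$ over the constituents $W_\nu$ of $W_I$. Take constituents $W_\nu\subset W_I$ and $W_{\nu'}\subset W_J$. The weights $\lambda(\nu)$ and $\lambda(\nu')$ are dual exactly when their fusion product contains the weight $0$, that is, when $W_\nu\otimes W_{\nu'}$ has a constituent $W_\xi$ with $\lambda(\xi)=0$. Since $\sigma(\xi)<N$, this forces $\xi\in N\ZZ\cdot\one$. The divisibility assertion follows. After the normalization we have $\xi=0$, so the condition becomes $\nu'=\nu^*$. This proves (1), and shows that the cut function in (C3) is $\sum_\nu\kappa(\lambda(\nu))\dim H_{I,\nu}$.

Let $C(\nu)=\sum_a\nu^a(\nu^a+\ell+1-2a)$ be the Casimir eigenvalue of $\GL_\ell$ on $W_\nu$. We claim that
\begin{equation}\label{E:casimir}
\kappa(\lambda(\nu))=(N+\ell)F(\nu)-C(\nu)-|\nu|^2/N\quad\text{if }\sigma(\nu)\leq N .
\end{equation}
Suppose first that the entries of $\nu$ lie in $[0,N]$. Then $F(\nu)=|\nu|$, and $\lambda(\nu)$ is the transposed diagram. If $k$ is the sum of the contents of the boxes of $\nu$, then
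\[
C(\nu)=\ell|\nu|+2k,\qquad \kappa(\lambda(\nu))=N|\nu|-2k-|\nu|^2/N,
\]
which gives \eqref{E:casimir}. Any $\nu$ is reduced to this case by powers of the move $\nu\mapsto(\nu^\ell+N,\nu^1,\dots,\nu^{\ell-1})$, which fixes $\lambda(\nu)$. The move increases $F(\nu)$ by $2\nu^\ell+N$ and increases $C(\nu)+|\nu|^2/N$ by $(N+\ell)(2\nu^\ell+N)$. This proves the claim.

It remains to see that the last two terms of \eqref{E:casimir} contribute flows. For the last term this is clear, as $|\nu|=\sum_{i\in I}|\mu_i|$. For the other, let $E_{ab}$ be the matrix units of $\mathfrak{gl}_\ell$ and put $\Theta_{ij}=\sum_{a,b}E_{ab}^{(i)}E_{ba}^{(j)}$. These operators preserve $H$, and the Casimir operator of $W_I$ acts on $H$ as $-\sum_{i\in I,j\in J}\Theta_{ij}$. Its trace $\sum_\nu C(\nu)\dim H_{I,\nu}$ is therefore a flow. Now (2) follows from (C3), since $h^\vee=N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dominate}]
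If $\sigma=0$, then $\mu_i=d_i\one$ and $b_\mu=\ell P_d$. So assume $\sigma>0$.

\emph{Step 1: Centers.}
Let $e_i$ be a multiple of $N$ nearest to the interval $[\mu_i^\ell,\mu_i^1]$, and let $\rho_i\leq N/2$ be its distance from that interval. Put $R=\sum_i\rho_i$. We define $c\in\ZZ^n$ and $x\in\QQ^n$ as follows.
\begin{itemize}
\item If $R\geq\sigma$, let $c_i$ be the point of $[\mu_i^\ell,\mu_i^1]$ nearest to $e_i$, and let $x_i=\rho_i/R$.
\item If $R<\sigma$, let $c_i=e_i$ and $x_i=0$.
\end{itemize}
Put
\[
\nu_i=\mu_i-c_i\one,\qquad p_i=\max(\nu_i^1,0),\qquad q_i=\max(-\nu_i^\ell,0),\qquad t=-c([n]).
\]
Dualizing all the $\mu_i$ does not change $b_\mu$, so we may assume $t\geq0$. Since $\sum_i|\nu_i|=\ell t$, we have $t\leq\sum_ip_i$. Hence
\[
M:=t+\sum_iq_i\leq\sum_i(p_i+q_i).
\]
Note that $M>0$, for otherwise all $\nu_i$ would vanish. If $R\geq\sigma$, then $M\leq\sigma$. If $R<\sigma$, then $\sum_i(p_i+q_i)\leq\sigma+R<N$, and $t=0$ because $N$ divides $t$.

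\emph{Step 2: A basis of $H$.}
Let $E=\CC^\ell$, and write $\|\nu_i\|=\sum_a|\nu_i^a|$. The module $W_{\nu_i}$ is a quotient of
\[
E^{\otimes m_i}\otimes\bigotimes_{k=1}^{q_i}\Lambda^{h_{ik}}E^*,
\]
where $m_i$ is the sum of the positive entries of $\nu_i$, and $h_{ik}$ is the number of entries that are at most $-k$. Moreover,
\[
W_{[n]}\cong(\Lambda^\ell E^*)^{\otimes t}\otimes\bigotimes_iW_{\nu_i}.
\]
Altogether there are $M$ exterior powers of $E^*$, which we call \emph{columns}. Of these, $q_i$ belong to $i$, and $t$ belong to no point. Put $\delta_g=1$ if the column $g$ belongs to no point, and $\delta_g=0$ otherwise.

By the first fundamental theorem, $H$ is spanned by the images of products of canonical elements of $E\otimes E^*$, one product for each matching of the copies of $E$ with the copies of $E^*$. If a matching pairs two factors belonging to the same $i$, its image is zero. Indeed, the other $\|\nu_i\|-2$ factors at $i$ cannot produce the weight $\nu_i$. Choose a basis $\Gamma$ of $H$ among the remaining images.

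Fix $\gamma\in\Gamma$. For each column $g$ define $a_g\in\ZZ^n$ as follows. If $g=\Lambda^hE^*$ belongs to $i$, then $a_{gi}=-h$. Otherwise $a_{gi}$ is the number of copies of $E$ at $i$ matched with $g$. Then
\begin{equation}\label{E:a}
a_g([n])=\ell\delta_g,\qquad \sum_ga_{gi}=|\nu_i|,\qquad \sum_g|a_{gi}|=\|\nu_i\| .
\end{equation}

The factor of $\gamma$ coming from $g$ is invariant, and it is alternating in the copies of $E$ matched with $g$. So its part at the points of $I$ lies in a copy of $\Lambda^{a_g(I)}E$, where $\Lambda^{-a}E$ means $\Lambda^aE^*$. Suppose $\gamma$ has a non-zero component in $H_{I,\nu}$. Then $\nu-c(I)\one$ is a weight of $\bigotimes_g\Lambda^{a_g(I)}E$, that is,
\begin{equation}\label{E:weight}
\nu=c(I)\one+\sum_g\epsilon_g ,
\end{equation}
where each $\epsilon_g\in\ZZ^\ell$ has sum $a_g(I)$ and entries differing by at most one.

\emph{Step 3: The inequality.}
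For $u=0,\dots,\ell-1$, define $y^{g,u}\in\ZZ^n$ by
\[
y_i^{g,u}=\Bigl\lfloor\frac{u+a_g([i])}{\ell}\Bigr\rfloor-\Bigl\lfloor\frac{u+a_g([i-1])}{\ell}\Bigr\rfloor .
\]
Then $\sum_uy^{g,u}=a_g$, $y^{g,u}([n])=\delta_g$, and $y_i^{g,u}\in\{0,\operatorname{sign}a_{gi}\}$. Put
\[
d^{g,u}=c+My^{g,u}+(t-M\delta_g)x,\qquad b_\gamma=\frac1M\sum_{g,u}P_{d^{g,u}} .
\]
In both cases of Step 1 we have $d^{g,u}([n])=0$, so $b_\gamma$ is defined.

The numbers $\theta_g=c(I)+(t-M\delta_g)x(I)$ have average $c(I)$. So the vector $\nu$ in \eqref{E:weight} is the average of the $M$ vectors $\theta_g\one+M\epsilon_g$, and
\[
F(\nu)\leq\frac1M\sum_g\sum_{a=1}^\ell P(\theta_g+M\epsilon_g^a)\leq\frac1M\sum_g\sum_{u=0}^{\ell-1}P\bigl(\theta_g+My^{g,u}(I)\bigr)=b_\gamma(I).
\]
The first inequality is the convexity of $P$. The second holds because, among integer vectors with a given sum, those whose entries differ by at most one minimize the sum of a convex function of the entries.

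Now choose a second basis of $H$, made of bases of the $H_{I,\nu}$. Some term in the determinant of the transition matrix is non-zero. So the two bases can be matched in such a way that each $\gamma\in\Gamma$ has a non-zero coefficient at its partner. Summing the inequality over this matching gives
\[
b_\mu(I)\leq\sum_{\gamma\in\Gamma}b_\gamma(I).
\]

\emph{Step 4: Equality on singletons.}
Since $b_\mu(\{i\})=F(\mu_i)\dim H$, it remains to show that $b_\gamma(\{i\})=F(\mu_i)$. By \eqref{E:a},
\begin{equation}\label{E:affine}
\frac1M\sum_{g,u}\varphi(d_i^{g,u})=\sum_a\varphi(\mu_i^a)
\end{equation}
for every affine function $\varphi$. We need this identity for $\varphi=P$.

Suppose $c_i=e_i$. Then $x_i=0$, and all the numbers $d_i^{g,u}$ and $\mu_i^a$ lie within $N$ of $e_i$. By \eqref{E:P}, it suffices to check \eqref{E:affine} for $\varphi(v)=|v-e_i|$. This is the last identity in \eqref{E:a}.

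Suppose $c_i>e_i$. Then $M\leq\sigma\leq R$ and $c_i=\mu_i^\ell=e_i+\rho_i$. No column belongs to $i$, so $y_i^{g,u}\in\{0,1\}$. Also
\[
|t-M\delta_g|\,x_i\leq M\rho_i/R\leq\min(\rho_i,\sigma).
\]
Hence all $d_i^{g,u}$ and $\mu_i^a$ lie between $e_i$ and $e_i+\rho_i+2\sigma\leq e_i+N$. The function $P$ is affine on this interval, so \eqref{E:affine} applies. The case $c_i<e_i$ is the same, with $y_i^{g,u}\in\{0,-1\}$ and the interval $[e_i-N,e_i]$.
\end{proof}

\section{Orthogonal conformal blocks of level two}\label{S:orthogonal}

Let $m\geq3$ divide $d([n])$, where $d\in\ZZ^n$. The family $\mathcal{D}_2$ of \cite{Fed13} consists of the divisors $E(d,m)=D(b)$, where $b(I)=m$ if $m\mid d(I)$, and $b(I)=\langle d(I)\rangle_m\langle d(J)\rangle_m$ otherwise. By \cite[Theorem 4.2]{Fed13}, they are effective boundaries and are nef in every characteristic. Their geometric meaning was left open there. For odd $m$, their sums over signs are conformal block divisors.

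\begin{prop}
Let $m\geq5$ be odd, let $1\leq d_i\leq m-1$, and let $\lambda_i$ be the highest weight of $\Lambda^{d_i}\CC^m$. Then
\[
4m\,\DD(\fso_m,2,\lambda)=\sum_\epsilon E\bigl((\epsilon_1d_1,\dots,\epsilon_nd_n),m\bigr),
\]
where $\epsilon\in\{\pm1\}^n$ runs over the sign vectors with $m\mid\sum_i\epsilon_id_i$. In particular, this divisor is an effective boundary and is nef in every characteristic.
\end{prop}

\begin{proof}
At level two, the non-spin weights of $\fso_m$ multiply like the irreducible representations of the dihedral group of order $2m$ \cite{NR}. The weights $0$ and $2\omega_1$ correspond to the trivial and sign characters. The module $\Lambda^j\CC^m$ corresponds to the two-dimensional representation with rotation characters $\pm j$. The values of $\kappa$ on these are $0$, $2m$ and $j(m-j)$, and $\ell+h^\vee=m$.

Let $n_I(j)$ be the number of $\epsilon\in\{\pm1\}^I$ with $\sum_{i\in I}\epsilon_id_i\equiv j\pmod m$. In $\prod_{i\in I}\lambda_i$, the module $\Lambda^j\CC^m$ has multiplicity $n_I(j)$. The weights $0$ and $2\omega_1$ each have multiplicity $n_I(0)/2$, because a reflection acts freely on sign vectors. So the cut function in (C3) is
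\[
\frac m2\,n_I(0)n_J(0)+\frac12\sum_{j=1}^{m-1}j(m-j)\,n_I(j)n_J(-j).
\]
This is half the sum of the cut functions of the divisors on the right side of the stated formula.
\end{proof}

\begin{thebibliography}{GKM02}

\bibitem[Ale26a]{Ale0} V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem[Ale26b]{Alep} V.~Alexeev, \emph{Counterexamples to the F-conjecture in positive characteristic}, arXiv:2612.44928.

\bibitem[Bea96]{Bea} A.~Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem[BGM15]{BGM} P.~Belkale, A.~Gibney, and S.~Mukhopadhyay, \emph{Vanishing and identities of conformal blocks divisors}, Algebr. Geom. \textbf{2} (2015), 62--90.

\bibitem[CG26]{CG} I.~Cavey and D.~Genlik, \emph{Polytopes of effective boundary expressions of divisors on $\M_{0,n}$}, arXiv:2608.18533.

\bibitem[Fak12]{Fak} N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012), 145--176.

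\bibitem[Fed13]{Fed13} M.~Fedorchuk, \emph{New nef divisors on $\M_{0,n}$}, arXiv:1308.5993.

\bibitem[Fed14]{Fed14} M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\M_{0,n}$}, arXiv:1407.7839.

\bibitem[FM25]{FM} M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[FSV95]{FSV} B.~Feigin, V.~Schechtman, and A.~Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. II}, Comm. Math. Phys. \textbf{170} (1995), 219--247.

\bibitem[GKM02]{GKM} A.~Gibney, S.~Keel, and I.~Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[GM10]{GM} A.~Gibney and D.~Maclagan, \emph{Equations for Chow and Hilbert quotients}, Algebra Number Theory \textbf{4} (2010), 855--885.

\bibitem[GW90]{GW} F.~Goodman and H.~Wenzl, \emph{Littlewood--Richardson coefficients for Hecke algebras at roots of unity}, Adv. Math. \textbf{82} (1990), 244--265.

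\bibitem[Kee92]{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[Muk16]{Muk} S.~Mukhopadhyay, \emph{Rank-level duality and conformal block divisors}, Adv. Math. \textbf{287} (2016), 389--411.

\bibitem[NR11]{NR} D.~Naidu and E.~Rowell, \emph{A finiteness property for braided fusion categories}, Algebr. Represent. Theory \textbf{14} (2011), 837--855.

\bibitem[NT92]{NT} T.~Nakanishi and A.~Tsuchiya, \emph{Level-rank duality of WZW models in conformal field theory}, Comm. Math. Phys. \textbf{144} (1992), 351--372.

\bibitem[Pix13]{Pix} A.~Pixton, \emph{A non-boundary nef divisor on $\M_{0,12}$}, Geom. Topol. \textbf{17} (2013), 1317--1324.

\bibitem[Tev07]{Tev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\bibitem[Wey39]{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

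\end{thebibliography}
\end{document}
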